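\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newcommand{\End}{\operatorname{End}}
\newcommand{\uL}{\underline{L}}
\newcommand{\PP}{\mathbb{P}^{2}}
\newcommand{\cK}{\mathcal{K}}
\numberwithin{equation}{section}

\title{Green's formula and the essential obstruction\\ for singular $G_{2}$-instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yuanqi Wang proved that the linearized equation of a $G_2$-instanton singular along circles has non-closed range, and that moving the circles can repair this only when every tangent connection is a twisted Fubini--Study connection. We give a short proof. Its analytic part is one integration by parts against an explicit solution of the linearized equation. Its algebraic part is a count of parallel sections on $\PP$. On compact manifolds the argument also allows arbitrary $C^2$ vector fields.
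\end{abstract}

\section{Introduction}

In the programme of Donaldson--Thomas \cite{DT} and Donaldson--Segal \cite{DS}, one studies unitary connections on a $7$-manifold whose trace-free curvature satisfies
\[ F^0_A\wedge\psi=0, \]
where $\psi$ is the coassociative form of a $G_2$-structure. To construct solutions with singularities along circles by gluing, one would like to invert the linearized operator, if necessary after adding vector fields that move the circles. Wang \cite{W1} found the following obstruction.

\medskip\noindent\textbf{Theorem A} (Wang). \textit{In an ideal configuration (Definition \ref{def ideal}), the range of the usual linearized operator $\uL$ is not closed. If the range of the extended linearized operator $L$ is closed, then the model connection at every circle is the twisted Fubini--Study connection on some $T^{1,0}\PP(m)$. In particular the bundle then has rank $2$.}

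\medskip
The purpose of this paper is to prove Theorem A more simply. The method also yields the following statement in weighted H\"older spaces, where the subscript $q$ allows growth $O(r^{-q})$ at distance $r$ from the circles.

\medskip\noindent\textbf{Corollary B.} \textit{Take data as in Definition \ref{def data} on a compact manifold $M$. For every $\delta\ge0$, the operator $\uL:C^{1,1/2}_{1-\delta}\to C^{0,1/2}_{2-\delta}$ has infinite-dimensional cokernel. If some model connection is not twisted Fubini--Study, the same is true of}
\[ L:\ C^2(M,TM)\oplus C^{1,1/2}_{1}\longrightarrow C^{0,1/2}_{2}. \]

Corollary B of \cite{W1} asserts non-surjectivity, for vector fields whose coefficients near the circles depend only on $r$ and the circle coordinate. More general vector fields are left open there.

The proof of Theorem A has three steps.
\begin{enumerate}
\item The essential obstruction is non-zero unless the model is twisted Fubini--Study (Proposition \ref{prop atiyah}). We count parallel sections. Stability, the classification of bundles on $\PP$, and uniqueness of Hermitian Yang--Mills metrics are not needed.
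\item Near a circle, $L(X,\xi)=\uL(\xi-X\lrcorner F^0_A)$ (Proposition \ref{prop aux}). This short identity replaces the Sasakian tensor calculations in Section 5 and the Appendix of \cite{W1}.
\item There are explicit solutions of $\uL w_k=0$ that concentrate at the circle. By Green's formula they pair with the range of $L$ with size $O(e^{-kR})$ (Proposition \ref{prop green}), whereas their pairing with Wang's test sections is a power of $k$. This replaces the spectral theory of \cite{W2}, the separation of variables, and the solution and estimation of an inhomogeneous Bessel equation.
\end{enumerate}

The setting, the Atiyah classes and the test sections are due to Wang \cite{W1}, as is the use of Riemann--Roch together with a congruence modulo $4$. Lemma \ref{lem lift} is the easy direction of an isomorphism in \cite{W2}, and we prove it directly. Producing a map between bundles with equal Chern classes from a positive Euler characteristic is a standard device for exceptional bundles; see Dr\'ezet--Le Potier \cite{DLP}. That $X\lrcorner F_A$ is the variation of a connection along $X$ is classical. Concentrating cokernel elements are familiar from edge operators \cite{M}, and are central to Parker's work \cite{P} on $\mathbb Z_2$-harmonic spinors. For point singularities in dimension $6$, Gutwein--Wang \cite{GW} pair the cokernel with deformations of the bundle; their characterization of the Fubini--Study model relies on \cite{W1,W2}. No result of \cite{W1,W2,GW} is used in our proofs.

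\medskip
Organization of the paper: Section \ref{sec prelim} fixes the definitions. Sections \ref{sec atiyah}, \ref{sec aux} and \ref{sec green} carry out the three steps, and the main results are proved at the end of Section \ref{sec green}.

\section{Preliminary}\label{sec prelim}

\subsection{The two linearizations}

Let $r=|z|$ on $\mathbb C^3$, let $s$ be the coordinate on $\mathbb S^1=\mathbb R/2\pi\mathbb Z$, and let $p:\mathbb C^3\setminus O\to\PP$ be the projection. We give $\PP$ the Fubini--Study metric. A unitary connection is \emph{Hermitian Yang--Mills} (HYM) if its curvature has type $(1,1)$ and its contraction with the K\"ahler form is a constant multiple of the identity. It is \emph{twisted Fubini--Study} if it is isomorphic to the standard connection on $T^{1,0}\PP\otimes\mathcal O(m)$ for some $m\in\mathbb Z$.

\begin{Def}\label{def data}
The data are a $7$-manifold $M$ with a $G_2$-structure, a union $\gamma$ of finitely many disjoint embedded circles $\gamma_i$, and a unitary connection $A$ on a bundle $E\to M\setminus\gamma$ of rank $n\ge2$. Each $\gamma_i$ has a tubular neighbourhood $\{r<R_0\}\subset\mathbb C^3\times\mathbb S^1$ on which
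\begin{itemize}
\item the $G_2$-structure is the flat one, with $\psi=\frac12\omega^2+\operatorname{Im}\Omega\wedge ds$;
\item $(E,A)$ is the pullback of a HYM bundle on $\PP$ that is not projectively flat, called the \emph{model} at $\gamma_i$.
\end{itemize}
\end{Def}

Write $F=F^0_A$, and let $adE$ be the bundle of trace-free skew-Hermitian endomorphisms. (Including the trace changes nothing below.) For $\xi=(\sigma,a)$ a section of $\Omega^0_{adE}\oplus\Omega^1_{adE}$ and $X$ a vector field, the \emph{usual} and \emph{extended} linearized operators are
\begin{align}
\uL\xi&=\big(d_A^\star a,\ d_A\sigma+\star(d_Aa\wedge\psi)\big),\label{eq usual}\\
L(X,\xi)&=\uL\xi+\big(0,\ \star[F\wedge d(X\lrcorner\psi)]+\star[F\wedge(X\lrcorner d\psi)]\big).\label{eq ext}
\end{align}
The last summand of \eqref{eq ext} is the \emph{auxiliary operator}. We identify a $1$-form $a$ with the pair $(0,a)$.

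\subsection{The model problem}

Work near one circle, and denote its model also by $(E,A)$. Let $e_1,\dots,e_7$ be the Euclidean frame, with dual frame $e^j$, and let $\nabla$ be induced by $A$ and the flat metric. Formula \eqref{eq usual} says that
\[ \uL=\sum_{j=1}^7e^j\cdot\nabla_j,\qquad \theta\cdot(\sigma,a)=\big(-\langle\theta,a\rangle,\ \sigma\theta+\star(\theta\wedge a\wedge\psi)\big). \]
Since $\star(\theta\wedge a\wedge\psi)$ is the $G_2$ cross product, $\theta\cdot$ is multiplication by an imaginary octonion on $(\mathbb R\oplus\mathbb R^7)\otimes adE$. Hence $\theta\cdot$ is skew-adjoint, and
\begin{equation}\label{eq cliff}
\theta\cdot\theta'\cdot u+\theta'\cdot\theta\cdot u=-2\langle\theta,\theta'\rangle u,\qquad
\langle\theta\cdot u,\theta'\cdot u\rangle=\langle\theta,\theta'\rangle|u|^2 .
\end{equation}

The differential of $p$ kills $\partial_r$ and $J\partial_r$, and is complex linear and conformal on their orthogonal complement. So $p^*$ takes primitive $(1,1)$-forms to primitive $(1,1)$-forms. Any primitive $(1,1)$-form $\beta$ on $\mathbb C^3$ satisfies $\beta\wedge\psi=0$ and $\star_{\mathbb C^3}\beta=-\beta\wedge\omega$. Applying this to $F$ and using the Bianchi identity, we get
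\begin{equation}\label{eq F}
F\wedge\psi=0,\quad d_AF=0,\quad d_A^\star F=0,\quad \partial_r\lrcorner F=\partial_s\lrcorner F=0,\quad |F|\le Cr^{-2}.
\end{equation}

Let $\cK$ be the real vector space of $s$-independent solutions on $(\mathbb C^3\setminus O)\times\mathbb S^1$ that are homogeneous of degree $-2$:
\[ \cK=\{u:\ \uL u=0,\ \ \nabla_{\partial_s}u=0,\ \ \nabla_{\partial_r}u=-2u/r\}. \]
It carries the inner product of $L^2(\mathbb S^5)$. The \emph{Atiyah classes} are the sections $v\lrcorner F$ with $v\in\mathbb R^6$ constant. They are homogeneous of degree $-2$, and Proposition \ref{prop aux} will show that they lie in $\cK$.

For comparison, \cite{W1} writes $\uL=I[\partial_s-\underline T(\partial_r-P/r)]$ in a frame of sections that scale like $1$-forms pulled back from $\mathbb S^5$. Thus $I$ is $ds\,\cdot$, and $P\zeta=-\zeta$ means precisely that $u=\zeta/r$ lies in $\cK$.

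The \emph{essential obstruction} is the quotient of $H^1(\PP,(\End E)(-1))$ by the Atiyah classes, this cohomology group being identified with $\cK$ in \cite{W1,W2}. We do not need the identification, since we shall bound the dimensions of both spaces from below.

\subsection{The function spaces}

Let $K_0$ be the modified Bessel function of the second kind, and $K_1=-K_0'$. We use these standard facts \cite{Wat}: both functions are positive on $(0,\infty)$, $K_0''+K_0'/t=K_0$, and
\begin{equation}\label{eq bessel}
\lim_{t\to0}tK_0(t)=\lim_{t\to0}t^2K_1(t)=0,\qquad K_0(t)+K_1(t)\le Ce^{-t}\quad(t\ge1).
\end{equation}
Fix a smooth function $\chi\ge0$ supported in $[1,4]$ and equal to $1$ on $[2,3]$. Given $u\in\cK$ and $\delta\ge0$, Wang's test sections are
\begin{equation}\label{eq fk}
f_k=k^{-1}r^{1+\delta}\chi(kr)K_0(kr)\sin ks\ \,ds\cdot u
\end{equation}
for large integers $k$, extended by zero to $M\setminus\gamma$.

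\begin{Def}\label{def ideal}
An \emph{ideal configuration} consists of data as in Definition \ref{def data}, Banach spaces of sections $Y\subset C^1(M\setminus\gamma)$ and $\mathcal B\subset C^0(M\setminus\gamma)$, and a Banach space of vector fields $\mathfrak X\subset C^1(M\setminus\gamma)$, such that the following hold at each circle.
\begin{itemize}
\item[I.] $\uL:Y\to\mathcal B$ is bounded.
\item[II.] For some $R\in(0,R_0)$ we have $\sup_{0<r\le R}r|\xi|\le C\|\xi\|_Y$.
\item[III.] For some $\delta\ge0$ and some non-zero $u\in\cK$, the sequence $(f_k)_{k\ge k_0}$ is bounded in $\mathcal B$. Here $u$ is orthogonal to the Atiyah classes if the essential obstruction is non-zero.
\item[III$^\star$.] These $f_k$ lie in the range of $\uL$.
\item[IV.] On the tubular neighbourhood each $X\in\mathfrak X$ has the form
\begin{equation}\label{eq X} X=\sum_{j=1}^7X_j(r,s)\,e_j, \end{equation}
and the $C^{0,1}$-norms of the $X_j$ are at most $C\|X\|_{\mathfrak X}$.
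\item[V.] $L:\mathfrak X\oplus Y\to\mathcal B$ is bounded.
\end{itemize}
\end{Def}

This is \cite[Definition 2.1]{W1} in our notation.

\section{Atiyah classes}\label{sec atiyah}

In this section $(E,A)\to\PP$ is a model of rank $n$, and $h=\dim_{\mathbb C}H^1(\PP,(\End E)(-1))$.

\begin{prop}\label{prop atiyah}
If $(E,A)$ is not twisted Fubini--Study, its essential obstruction is non-zero.
\end{prop}

\begin{proof}
The Atiyah classes form a real vector space of dimension at most $6$. By the next two lemmas, $H^1(\PP,(\End E)(-1))$ and $\cK$ both have real dimension at least $8$.
\end{proof}

\subsection{Riemann--Roch formula}

\begin{lem}\label{lem RR}
We have $h\ge2n-2$. If $h\le3$, then $(E,A)$ is twisted Fubini--Study.
\end{lem}

\begin{proof}
We use Bochner's vanishing theorem \cite[Chapter III, Theorem 1.9]{K}: on a compact K\"ahler manifold, a HYM bundle of negative degree has no non-zero holomorphic section, and in a HYM bundle of degree zero all holomorphic sections are parallel. Duals and tensor products of HYM bundles are HYM.

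Let $V\to\PP$ be HYM with $c_1(V)=0$. Riemann--Roch reads
\[ (h^0-h^1+h^2)(V(j))=\tfrac12(j+1)(j+2)\operatorname{rk}V-c_2(V). \]
Taking $j=-1$ gives $h^1(V(-1))\ge c_2(V)$. Taking $j=0$ and using $h^2(V)=h^0(V^*(-3))=0$ gives
\begin{equation}\label{eq parallel}
\dim\{\text{parallel sections of }V\}\ \ge\ \operatorname{rk}V-c_2(V).
\end{equation}

First let $V=\End E$, and put $\kappa=c_2(\End E)\le h$. Some value $F(v,v')$ of the trace-free curvature is non-zero. It is a non-scalar skew-Hermitian matrix, so it has an eigenspace of dimension $l$ with $0<l<n$. A parallel endomorphism is determined by its value at this point. It commutes with $F(v,v')$, so it preserves the eigenspace and its orthogonal complement. By \eqref{eq parallel}, $n^2-\kappa\le l^2+(n-l)^2$. Hence
\[ h\ge\kappa\ge2l(n-l)\ge2n-2. \]

Now suppose $h\le3$. Then $n=2$, and $\kappa=4c_2(E)-c_1(E)^2$ is $2$ or $3$. A square is $0$ or $1$ modulo $4$, so $\kappa=3$ and $c_1(E)$ is odd. The bundle $T=T^{1,0}\PP(m)$ has $c_1=3+2m$ and $4c_2-c_1^2=3$. We can therefore choose $m$ so that $T$ and $E$ have the same Chern classes.

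Then $V=\operatorname{Hom}(T,E)$ has the Chern classes of $\End E$, so $\operatorname{rk}V-c_2(V)=1$. By \eqref{eq parallel} there is a non-zero parallel map $\Phi:T\to E$. The Fubini--Study holonomy group is $U(2)$, so the parallel endomorphism $\Phi^*\Phi$ of $T$ is a positive scalar. A multiple of $\Phi$ is thus a unitary isomorphism that identifies the two connections.
\end{proof}

\subsection{From cohomology to homogeneous solutions}

\begin{lem}\label{lem lift}
The space $\cK$ has a subspace of real dimension $2h$ consisting of $1$-forms $a$ with $a(\partial_r)=a(\partial_s)=0$.
\end{lem}

\begin{proof}
By the K\"ahler identities, a bundle-valued $(0,1)$-form is $\bar\partial$-closed and co-closed if and only if its covariant exterior derivative is a primitive $(1,1)$-form. Since $H^1(\PP,\mathcal O(-1))=0$, Hodge theory provides an $h$-dimensional complex space of such forms $\alpha$ on $\PP$ with values in $(adE\otimes\mathbb C)(-1)$.

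The tautological section $\tau(z)=z$ trivializes $p^*\mathcal O(-1)$ and satisfies $\nabla\tau=\partial\log r^2\otimes\tau$. Write $p^*\alpha=b\otimes\tau$. Then
\[ p^*(d_\nabla\alpha)=(d_Ab+\partial\log r^2\wedge b)\otimes\tau . \]
The left side is primitive of type $(1,1)$. So is $\partial\log r^2\wedge b$, because $b$ vanishes on $\partial_r$ and $J\partial_r$. Hence $d_Ab$ is primitive of type $(1,1)$, which gives $d_Ab\wedge\psi=0$ and $d_A^\star b=0$. That is, $\uL b=0$.

Under $z\mapsto\lambda z$ with $\lambda>0$, the form $p^*\alpha$ is invariant and $\tau$ is multiplied by $\lambda$. So the Euclidean components of $b$ are homogeneous of degree $-2$. As $\uL$ is a real operator, the real part $a$ of $b$, taken with respect to $adE\subset adE\otimes\mathbb C$, lies in $\cK$. The real-linear map $\alpha\mapsto a$ is injective because $b=2a^{0,1}$.
\end{proof}

\section{Formula of the auxiliary operator}\label{sec aux}

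\begin{prop}\label{prop aux}
On a punctured tubular neighbourhood, every $C^1$ vector field $X$ satisfies
\[ L(X,\xi)=\uL(\xi-X\lrcorner F)+\big(d_A^\star(X\lrcorner F),\,0\big). \]
If $X$ has the form \eqref{eq X}, the last term vanishes.
\end{prop}

\begin{proof}
Contracting $F\wedge\psi=0$ with $X$ gives $(X\lrcorner F)\wedge\psi+F\wedge(X\lrcorner\psi)=0$. Apply $d_A$ and use $d_AF=0$ and $d\psi=0$:
\[ F\wedge d(X\lrcorner\psi)=-d_A(X\lrcorner F)\wedge\psi . \]
This is the first assertion. Next,
\[ d_A^\star(X\lrcorner F)=-\sum_jF(e_j,\operatorname{grad}X_j)-\sum_{j,l}X_j\nabla_lF_{jl}. \]
The second sum vanishes since $d_A^\star F=0$. For $X$ as in \eqref{eq X}, $\operatorname{grad}X_j$ is a combination of $\partial_r$ and $\partial_s$, so the first sum also vanishes by \eqref{eq F}.
\end{proof}

\section{Green's formula and proof of Theorem A and Corollary B}\label{sec green}

Fix a circle, a non-zero $u\in\cK$, and $R\in(0,R_0)$. Throughout, $k$ is an integer with $kR>4$. Constants may depend on the configuration, $u$, $R$ and $\delta$, but not on $k$, $X$ or $\xi$.

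\subsection{The dual sequence}

Let $g_k=-k^{-1}K_0(kr)\cos ks$, and define
\[ w_k=dg_k\cdot u=K_1(kr)\cos ks\ \,dr\cdot u+K_0(kr)\sin ks\ \,ds\cdot u . \]

\begin{lem}\label{lem w}
We have $\uL w_k=0$. Moreover, there is $c>0$ such that
\begin{equation}\label{eq pair}
\int_{r<R}\langle f_k,w_k\rangle=c\,k^{-4-\delta},\qquad \int_{r<R}\langle f_l,w_k\rangle=0\quad(l\ne k).
\end{equation}
\end{lem}

\begin{proof}
For any function $g(r,s)$ the Euclidean Laplacian is $\Delta g=g_{rr}+5g_r/r+g_{ss}$. By \eqref{eq cliff} and the definition of $\cK$,
\[ \uL(dg\cdot u)=-(\Delta g)u-2\nabla_{\operatorname{grad}g}u-dg\cdot\uL u=-\big(g_{rr}+g_r/r+g_{ss}\big)u . \]
For $g=g_k$ this vanishes by Bessel's equation.

Again by \eqref{eq cliff}, $\langle ds\cdot u,w_k\rangle=K_0(kr)\sin ks\,|u|^2$. Orthogonality of the sines gives the second identity in \eqref{eq pair}. Since $|u|^2$ is homogeneous of degree $-4$, the substitution $t=kr$ gives the first, with
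\[ c=\pi\,\|u\|^2_{L^2(\mathbb S^5)}\int_1^4t^{2+\delta}\chi(t)K_0(t)^2\,dt>0.\qedhere \]
\end{proof}

\begin{prop}\label{prop green}
Let $\xi$ and $X$ be $C^1$ on $\{0<r\le R\}$, with $X$ of the form \eqref{eq X} and
\[ N=\sup_{0<r\le R}\big(r|\xi|+|X|\big)<\infty . \]
Suppose that $X=0$, or that $u$ is orthogonal to the Atiyah classes. Then the following limit exists and satisfies
\begin{equation}\label{eq green}
\Big|\lim_{\epsilon\to0}\int_{\epsilon<r<R}\langle L(X,\xi),w_k\rangle\Big|\le CNe^{-kR}.
\end{equation}
\end{prop}

\begin{proof}
Put $\eta=\xi-X\lrcorner F$. By Proposition \ref{prop aux} and $\uL w_k=0$,
\[ \langle L(X,\xi),w_k\rangle=\langle\uL\eta,w_k\rangle-\langle\eta,\uL w_k\rangle=\sum_j\partial_j\langle e^j\cdot\eta,w_k\rangle . \]
So the integral in \eqref{eq green} equals $B(R)-B(\epsilon)$, where
\[ B(\rho)=\int_{r=\rho}\langle dr\cdot\eta,w_k\rangle
=\int_{r=\rho}\Big(K_1(k\rho)\cos ks\,\langle\eta,u\rangle+K_0(k\rho)\sin ks\,\langle dr\cdot\eta,ds\cdot u\rangle\Big). \]
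On each $5$-sphere $\{r=\rho,\ s=\text{const}\}$ the vector $X$ is constant, so $X\lrcorner F$ agrees there with an Atiyah class. By the hypothesis and homogeneity, $\langle X\lrcorner F,u\rangle$ integrates to zero over this sphere. \emph{We may therefore replace $\eta$ by $\xi$ in the $K_1$ term.}

On $\{r=\rho\}$, which has volume $C\rho^5$, we have $|u|\le C\rho^{-2}$, $|\xi|\le N\rho^{-1}$ and $|\eta|\le CN\rho^{-2}$. Hence
\[ |B(\rho)|\le CN\big(\rho^2K_1(k\rho)+\rho K_0(k\rho)\big)\qquad(0<\rho\le R). \]
By \eqref{eq bessel}, $B(\epsilon)\to0$ as $\epsilon\to0$ for each fixed $k$, and $|B(R)|\le CNe^{-kR}$.
\end{proof}

\subsection{Proof of Theorem A and Corollary B}

\begin{proof}[\textbf{Proof of Theorem A}]
Suppose that $L$ has closed range and that the model at some circle is not twisted Fubini--Study. At that circle take $R$ from condition II, and $u,\delta$ from condition III. By Proposition \ref{prop atiyah}, $u$ is orthogonal to the Atiyah classes.

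By III and III$^\star$, the $f_k$ form a bounded sequence in the range of $L$. By V and the open mapping theorem, $f_k=L(X_k,\xi_k)$ for a bounded sequence $(X_k,\xi_k)$ in $\mathfrak X\oplus Y$. By II and IV, the corresponding numbers $N$ in Proposition \ref{prop green} are bounded. Then \eqref{eq pair} and \eqref{eq green} give
\[ c\,k^{-4-\delta}\le Ce^{-kR}\qquad\text{for all large }k, \]
which is false.

If $\uL$ has closed range, the same argument applies at any circle, with I in place of V and with $X_k=0$. No orthogonality is then needed, and we reach the same contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary B}]
Both operators are bounded, because $|\nabla^jF|\le C_jr^{-2-j}$ near the circles. For $\uL$, work at any circle. For $L$, work at a circle whose model is not twisted Fubini--Study, and set $\delta=0$.

Choose $u=(0,a)\ne0$ in the subspace given by Lemma \ref{lem lift}; this is possible since $h\ge2$. In the case of $L$ that subspace has dimension at least $8$, and we choose $u$ orthogonal to the Atiyah classes. On the support of $f_k$ we have $1\le kr\le4$, so $|f_k|+r|\nabla f_k|\le Cr^\delta$. Thus $(f_k)$ is bounded in $C^{0,1/2}_{2-\delta}$.

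In the case of $L$, we claim that \eqref{eq green} holds for every $X\in C^2(M,TM)$, with $N$ replaced by $\|X\|_{C^1}+\sup r|\xi|$. Put
\[ \bar X(z,s)=X(0,s),\qquad \bar\xi=\xi-(X-\bar X)\lrcorner F. \]
Then $\bar X$ has the form \eqref{eq X}, and $r|\bar\xi|\le r|\xi|+C\|X\|_{C^1}$. By Proposition \ref{prop aux}, $L(X,\xi)$ and $L(\bar X,\bar\xi)$ have the same $1$-form component. The $0$-form component of $w_k$ is $-\langle dg_k,a\rangle=0$. So the two sections pair equally with $w_k$, and the claim follows from Proposition \ref{prop green}.

Suppose finally that the range of either operator has finite codimension $d$. Then it is closed, and for each large $k$ it contains a combination $\sum_{j=0}^dt_jf_{k+j}$ with $\max_j|t_j|=1$. By the open mapping theorem these combinations have uniformly bounded preimages. Pair with $w_{k+j}$, where $|t_j|=1$. Then \eqref{eq pair} and \eqref{eq green} give $c\,(k+d)^{-4-\delta}\le Ce^{-kR}$ for all large $k$, a contradiction.
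\end{proof}

\end{document}
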